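\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PI}{\mathbf{\Pi}}
\newcommand{\cone}{\mathfrak{M}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{PIE Representation of Linear Multivariate PDEs with Arbitrary\\
Boundary Conditions and a Convergent SDP Stability Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jagt and Peet showed that a linear PDE on a hyper-rectangle is equivalent to a
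Partial Integral Equation (PIE) if its boundary conditions are decoupled along the
spatial directions, admissible, and consistent. In this paper, we remove all three
hypotheses. We show that a PDE with $n$ components and arbitrary linear boundary
conditions with polynomial coefficients is equivalent to a PIE with $n+1$
components, the last equation of which is an algebraic constraint. For decoupled
conditions, we then determine exactly when the extra component can be removed. A
Partial Integral (PI) bijection from $L_2^n$ onto the PDE domain exists if and only
if a polynomial, computed from finitely many matrix ranks, equals $nx_1\cdots x_N$.
This holds for periodic and Neumann conditions, and fails for all admissible but
inconsistent ones. Next, we prove that every coercive PI operator is a weighted sum
of squares. We deduce that, for strongly parabolic systems in any dimension,
semidefinite programming certifies every decay rate below the true one. Finally, we
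show that the weights are necessary, and that no such converse holds for hyperbolic
systems in general.
\end{abstract}

\section{Introduction}

Diffusion, vibration and transport are modeled by Partial Differential Equations
(PDEs), whose behavior depends as much on the boundary conditions as on the equation
itself. This dependence is an obstacle to general-purpose analysis software, because
an integral inequality derived for one set of boundary conditions is usually false
for the next. One remedy is to absorb the boundary conditions into a change of
state, and then search for a Lyapunov functional by semidefinite programming (SDP).
Two questions arise. For which boundary conditions does such a change of state
exist? And does the search succeed whenever the PDE is stable? We first review what
is known about each.

\subsection{SDP-Based Methods for Stability Analysis}

Integral inequalities for PDEs may be verified by combining integration by parts
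with sums of squares~\cite{VAP}, or by Legendre expansion~\cite{FWGP}. Both methods
give sufficient conditions, and convergence of the inner relaxations in~\cite{FWGP}
is left open there. When eigenfunctions are available, they may be used to construct
matrix inequalities for 1D reaction-diffusion systems~\cite{LP}. For time-delay
systems, polynomial approximation of a converse Lyapunov functional has been used to
prove that suitable sufficient conditions are also necessary~\cite{PB,BSG}. The
tests based on Partial Integral Equations (PIEs) in~\cite{P21,JP2D,JP,P26} are
accurate in examples, but we know of no converse theorem for them.

\subsection{The PIE Representation and its Hypotheses}

A PIE has the form $\partial_t\mcl Tv=\mcl Av$, where $v(t)\in L_2$ and
$\mcl T,\mcl A$ are Partial Integral (PI) operators. The PDE state is recovered as
$u=\mcl Tv$. This representation was developed for 1D PDEs in~\cite{P21}, and for
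second-order 2D PDEs in~\cite{JP2D}, in both cases under an invertibility condition
on the boundary data. The closest result to ours is the main theorem of Jagt and
Peet~\cite[Sec.~4.3]{JP}. It holds in $N$ variables, for boundary conditions that
are \emph{decoupled} along the spatial directions, \emph{admissible} in each
direction, and \emph{consistent} between directions. Admissibility excludes periodic
and Neumann conditions, and is still assumed in the recent papers~\cite{P26,JP26}.
For second-order 1D PDEs, Jagt, Chernyshenko and Peet~\cite{JCP} avoid it by
enlarging the state and then constraining it.

The hypotheses in~\cite{JP} arise from taking $\mcl T$ to be the inverse of the
highest mixed derivative. We allow any PI operator, and obtain the following results.
\begin{enumerate}
\item Every PDE with $n$ components and linear, polynomial boundary conditions is
equivalent to a PIE with $n+1$ components (Thm.~\ref{thm:PIE}).
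\item For decoupled conditions, a rank test decides whether the PDE domain is the
bijective PI image of $L_2^n$, as it is in~\cite{JP} (Thm.~\ref{thm:bijection}).
\item Every coercive PI operator is a weighted sum of squares (Thm.~\ref{thm:psatz}).
\item The weighted SDP stability test is lossless for strongly parabolic systems,
and for the damped wave and plate equations of~\cite{JP} it certifies every rate
below the energy decay rate (Thm.~\ref{thm:converse}, Cor.~\ref{cor:parabolic},
Sec.~\ref{sec:examples}). It is not lossless for all PDEs (Prop.~\ref{prop:limits}).
\end{enumerate}

Several ideas are borrowed. Our decomposition of the domain is a form of Gordon's
blending interpolation~\cite{Gordon}, and the use of a constraint follows~\cite{JCP}.
The use of one symbol per direction to study Fredholm operators goes back to Douglas
and Howe~\cite{DH}. The separation argument for Thm.~\ref{thm:psatz} is standard in
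noncommutative real algebraic geometry~\cite{HM,Cimpric}; what we add is the analysis
of the representations of the PI algebra. The converse Lyapunov functional is of the
type introduced by Datko~\cite{Datko}.

\section{Notation}

Let $[N]:=\{1,\dots,N\}$. By an affine change of variables, we may take the
hyper-rectangle to be $\Omega:=[0,1]^N$. We write $L_2^n$ for the square-integrable
functions $\Omega\to\R^n$, with norm $\norm{\cdot}$ and inner product
$\ip{\cdot}{\cdot}$. Let $\partial_i:=\partial/\partial s_i$ and
$D^\alpha:=\partial_1^{\alpha_1}\cdots\partial_N^{\alpha_N}$. For $\delta\in\N_0^N$,
define the Hilbert space
\[
S^\delta:=\{u\in L_2^n\mid D^\alpha u\in L_2^n\text{ for all }\alpha\le\delta\}.
\]
Functions of fewer than $N$ variables are regarded as functions on $\Omega$, and a
polynomial matrix is identified with the corresponding multiplier operator.

\subsection{Partial Integral Operators}

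Let $\mcl V_i$ denote integration in $s_i$ from $0$ to $s_i$. A scalar \emph{PI
operator} is a finite linear combination of products, over $i\in[N]$, of operators
$s_i^p$, $s_i^p\mcl V_is_i^q$ or $s_i^p\mcl V_i^*s_i^q$. We write $\PI^{m\times n}$
for matrices of such operators. This is the class defined in~\cite[Sec.~5]{JP}, where
it is shown to be closed under composition and adjoint. PI operators map polynomials
to polynomials. The orthogonal projection $\mcl E_{i,r}$ onto functions that are
polynomial in $s_i$ of degree less than $r$ is PI, and
$\mcl E_{i,1}=\mcl V_i+\mcl V_i^*$.

We call an operator on $S^\delta$ \emph{PI-differential} if it has the form
$\sum_{\alpha\le\delta}\mcl Z_\alpha D^\alpha$ with each $\mcl Z_\alpha$ PI. Boundary
values are of this form, since for $\alpha\le\delta$ with $\alpha_i<\delta_i$,
\begin{equation}\label{eq:trace}
D^\alpha u|_{s_i=0}=(I-\mcl V_i\partial_i)D^\alpha u,\qquad
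D^\alpha u|_{s_i=1}=(I+\mcl V_i^*\partial_i)D^\alpha u.
\end{equation}

For a PI operator $\mcl Z$, let $\sigma_j(\mcl Z)$ be obtained by deleting all terms
that integrate in $s_j$. Thus $\sigma_j(\mcl Z)=\sum_ps_j^p\mcl Y_p$, with
$\mcl Y_p$ PI in the other variables. Univariate integral operators are compact, and
multiplication by $e^{\im\omega s_j}$ tends weakly to zero. Hence, on complex $L_2$,
\begin{equation}\label{eq:symbol}
\sigma_j(\mcl Z)=\lim_{\omega\to\infty}e^{-\im\omega s_j}\mcl Ze^{\im\omega s_j}
\quad\text{strongly}.
\end{equation}
So the $\sigma_j$ are well-defined, commuting, idempotent, contractive
$*$-homomorphisms.

\begin{lem}\label{lem:diff}
If a PI operator $\mcl Z$ has range in $S^\delta$, then $D^\alpha\mcl Z$ is PI for
every $\alpha\le\delta$.
\end{lem}
\begin{proof}
Let $\delta_j\ge1$. By the Leibniz rule, $\partial_j(\mcl Z-\sigma_j(\mcl Z))$ is PI.
Thus $\partial_j\sigma_j(\mcl Z)f\in L_2$ for all $f$. Take $f=1_{\{s_j<c\}}\phi$,
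with $\phi$ independent of $s_j$. Then $\sigma_j(\mcl Z)f$ jumps by
$\sum_pc^p\mcl Y_p\phi$ across $s_j=c$, so this jump vanishes for all $c\in(0,1)$ and
all $\phi$. Hence $\sigma_j(\mcl Z)=0$ and $\partial_j\mcl Z$ is PI. Now repeat.
\end{proof}

\section{Problem Definition and Organization}

We study PDEs of the form
\begin{equation}\label{eq:PDE}
\partial_tu(t)=\mathscr Hu(t):=\sum_{\alpha\le\delta}A_\alpha(s)D^\alpha u(t),\qquad
u(t)\in\mcl D:=\{u\in S^\delta\mid\mathscr Bu=0\},
\end{equation}
where the $A_\alpha$ are $n\times n$ polynomial matrices. Here $\mathscr B$ is any
\emph{boundary operator}: a PI-differential operator such that, for each row, there
is a variable on which the output of that row does not depend. By~\eqref{eq:trace},
this allows conditions on faces, edges and corners, with polynomial coefficients,
tangential derivatives and integral terms. We make no assumption on the number of
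conditions or on their independence.

We call the conditions \emph{decoupled} if they take the form
\begin{equation}\label{eq:BC}
\mathscr B_iu:=\sum_{\ell<\delta_i}\bigl[B^i_\ell\,\partial_i^\ell u|_{s_i=0}
+C^i_\ell\,\partial_i^\ell u|_{s_i=1}\bigr]+\int_0^1W^i(s_i)u\,ds_i=0,\qquad i\in[N],
\end{equation}
for constant matrices $B^i_\ell,C^i_\ell$ and polynomial matrices $W^i$, with any
number of rows. In~\cite{JP}, $W^i=0$ and $\mathscr B_i$ has $n\delta_i$ rows. Such
conditions are \emph{admissible} if each $\partial_i^{\delta_i}$ is invertible on the
univariate domain defined by $\mathscr B_i$. They are \emph{consistent} if, for
$i\ne j$, the $n\times n$ blocks of two matrices computed from $\mathscr B_i$ and
$\mathscr B_j$ commute. We will only need the following
result~\cite[Secs.~4.1--4.2]{JP}: \emph{for admissible conditions,
$D^\delta:\mcl D\to L_2^n$ is injective, and it is surjective if and only if the
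conditions are consistent.}

\begin{example}\label{ex:twist}
Let $N=2$, $\delta_1,\delta_2\ge1$ and $\Theta_1,\Theta_2\in\R^{n\times n}$, and impose
\[
\partial_i^\ell u|_{s_i=1}=\Theta_i\,\partial_i^\ell u|_{s_i=0},\qquad
\ell<\delta_i,\ i\in\{1,2\}.
\]
These conditions are admissible only if both $I-\Theta_i$ are invertible. In
particular, the periodic case $\Theta_i=I$ is not admissible.
\end{example}

A \emph{solution} of~\eqref{eq:PDE} is a continuous map $u:[0,\infty)\to\mcl D$, for
the norm of $S^\delta$, that is differentiable in $L_2^n$ and satisfies the equation.
A \emph{solution} of a PIE $\partial_t\mcl Tv=\mcl Av$ is a continuous $L_2$-valued
map $v$ for which $\mcl Tv$ is differentiable and the equation holds. Our changes of
state are isomorphisms, so they also preserve stronger regularity in time.

In Section~\ref{sec:PIE}, we split a decoupled domain into $2^N$ simple pieces, and
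use these to construct a PIE for any $\mathscr B$. In Section~\ref{sec:bijection}, we
show that the number of pieces of each type is the only obstruction to a PI
bijection. Section~\ref{sec:stability} treats stability, and
Section~\ref{sec:examples} gives examples.

\section{An Equivalent PIE for Arbitrary Boundary Conditions}\label{sec:PIE}

\subsection{Model Spaces}

We begin with a class of spaces that contains $L_2^n$ and, as we will see, a copy of
every decoupled domain. For $\rho\in\N_0^N$ and $J\subseteq[N]$, let $E_J^\rho$ be the
range of the orthogonal PI projection
\[
\prod_{j\in J}(I-\mcl E_{j,\rho_j})\prod_{i\notin J}\mcl E_{i,1}.
\]
Its elements depend only on the $s_j$ with $j\in J$, and their first $\rho_j$ moments
in each such $s_j$ vanish.

\begin{defn}
Given $\rho$ and nonnegative integers $c=(c_J)_{J\subseteq[N]}$, define the
\emph{model space} and its \emph{characteristic polynomial} by
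\[
X(\rho,c):=\bigoplus_J(E^\rho_J)^{c_J},\qquad
\chi(x):=\sum_Jc_J\prod_{j\in J}(x_j-\rho_j).
\]
The \emph{rank} of $X(\rho,c)$ is $c_{[N]}$. A \emph{PI map} on a model space is the
restriction of a PI operator.
\end{defn}

Note that $\chi$ and $\rho$ determine $c$, and that $L_2^m$ is a model space with
$\chi=mx_1\cdots x_N$.

\begin{lem}\label{lem:model}
Let $X=X(\rho,c)$ and $X'$ be model spaces.
\begin{enumerate}
\item For any $\tilde\rho\ge\rho$, there is a PI unitary from $X$ onto a space
$X(\tilde\rho,\tilde c)$ with the same characteristic polynomial. For
$\tilde\rho=(r,\dots,r)$, we have $\tilde c_{[N]}=c_{[N]}$ and, as $r\to\infty$,
\begin{equation}\label{eq:asymp}
\tilde c_J=c_{[N]}\,r^{N-|J|}+O(r^{N-|J|-1}).
\end{equation}
\item If $X$ and $X'$ have the same characteristic polynomial, there is a PI unitary
$X'\to X$.
\item If $X'$ has larger rank than $X$, there is a PI unitary $X'\to X\oplus X''$,
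where $X''$ is a model space whose rank is the difference of the two ranks.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tilde\rho$ be obtained by raising $\rho_j$ by one, and let $L(s_j)$ be the
normalized Legendre polynomial of degree $\rho_j$. For $j\in J$, we have the
orthogonal sum $E^\rho_J=E^{\tilde\rho}_J\oplus L(s_j)E^{\tilde\rho}_{J\setminus\{j\}}$.
So $f\mapsto((I-\mcl E_{j,\tilde\rho_j})f,\ \mcl E_{j,1}Lf)$ is a PI unitary onto
$E^{\tilde\rho}_J\oplus E^{\tilde\rho}_{J\setminus\{j\}}$. It preserves $\chi$, because
$x_j-\rho_j=(x_j-\tilde\rho_j)+1$. Iterating gives the unitary in the first statement.
Since $\tilde c_J=(\prod_{j\in J}\partial_{x_j}\chi)(r,\dots,r)$, we
get~\eqref{eq:asymp}.

For the other statements, bring both spaces to $\tilde\rho=(r,\dots,r)$. In the second
case, their multiplicities agree. In the third, \eqref{eq:asymp} gives
$\tilde c_J\le\tilde c_J'$ for all $J$ once $r$ is large, and we take
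$X'':=X(\tilde\rho,\tilde c'-\tilde c)$.
\end{proof}

\subsection{Decomposition of Decoupled PDE Domains}

Having defined the model spaces, we now attach one to each domain of the
form~\eqref{eq:BC}. Let $\rho_i:=\delta_i$ if $W^i=0$, and
$\rho_i:=\delta_i+1+\deg W^i$ otherwise.

\begin{defn}\label{defn:chi}
For $J\subseteq[N]$, let $U_J$ be the space of $\R^n$-valued polynomials $w$ in the
variables $s_i$, $i\notin J$, which have degree less than $\rho_i+\delta_i$ in $s_i$
and satisfy $\mathscr B_iw=0$ for each $i\notin J$. Define
\[
d_J:=\dim U_J,\qquad \chi_{\mcl D}(x):=\sum_Jd_J\prod_{j\in J}(x_j-\rho_j).
\]
\end{defn}

Thus $d_{[N]}=n$, and each $d_J$ is the nullity of an explicit matrix. Let $\Phi_J$ be
an $n\times d_J$ polynomial matrix whose columns form a basis of $U_J$.

\begin{prop}\label{prop:decomp}
For any decoupled conditions, the PI map
\[
\mcl Lf:=\sum_J\Phi_J\Bigl(\prod_{j\in J}\mcl V_j^{\delta_j}\Bigr)f_J
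\]
is an isomorphism from $X(\rho,d)$ onto $\mcl D$. Its inverse $\Lambda$ is
PI-differential.
\end{prop}
\begin{proof}
The operators $\mcl G_i:=\mcl V_i^{\delta_i}(I-\mcl E_{i,\rho_i})\partial_i^{\delta_i}$
are commuting bounded projections on $S^\delta$. Since
$\partial_i^{\delta_i}(I-\mcl G_i)=\mcl E_{i,\rho_i}\partial_i^{\delta_i}$, the range of
$I-\mcl G_i$ consists of the functions that are polynomial in $s_i$ of degree less than
$\rho_i+\delta_i$.

Suppose $\mcl E_{i,\rho_i}f=0$. The boundary values of
$\partial_i^\ell\mcl V_i^{\delta_i}f$ for $\ell<\delta_i$, and the integral of
$W^i\mcl V_i^{\delta_i}f$, are all integrals of $f$ against polynomials in $s_i$ of
degree less than $\rho_i$. They therefore vanish, so $\mathscr B_i\mcl G_i=0$. Moreover,
$\mathscr B_i$ commutes with $\mcl G_j$ for $j\ne i$, because $\mcl G_j$ is scalar and
acts in another variable.

Write $u=\sum_Ju_J$, where $u_J:=\prod_{j\in J}\mcl G_j\prod_{i\notin J}(I-\mcl G_i)u$.
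By the above, $u\in\mcl D$ if and only if $\mathscr B_iu_J=0$ for all $J$ and all
$i\notin J$. Fix a basis $\{w_l\}$ of the $\R^n$-valued polynomials in the variables
$s_i$, $i\notin J$, of degrees less than $\rho_i+\delta_i$, extending the columns of
$\Phi_J$. The possible values of $u_J$ are exactly the sums
$\sum_lw_l\prod_{j\in J}\mcl V_j^{\delta_j}f_l$ with $f_l\in E^\rho_J$, and the $f_l$
are unique. The operators $\mathscr B_i$ with $i\notin J$ act only on the $w_l$. So they
annihilate $u_J$ if and only if only the columns of $\Phi_J$ occur.

This proves bijectivity. We recover $f_J$ by applying $\prod_{j\in J}\partial_j^{\delta_j}$
to $u_J$ and integrating against a polynomial basis dual to $\Phi_J$, which is a
PI-differential operation.
\end{proof}

Polynomials are dense in $X(\rho,d)$, and hence in $\mcl D$. The proof also shows that,
for integers $x_j\ge\rho_j$, the number $\chi_{\mcl D}(x)$ is the dimension of the space
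of polynomials in $\mcl D$ of degree less than $x_j+\delta_j$ in each $s_j$.

\begin{example}\label{ex:twist2}
In Example~\ref{ex:twist}, $\rho=\delta$, and a polynomial of degrees less than
$2\delta_i$ is determined by its derivatives of orders less than $\delta_i$ at the
corners. Hence $d_{\{1\}}=n\delta_2$ and $d_{\{2\}}=n\delta_1$. Each of the
$\delta_1\delta_2$ derivatives $z\in\R^n$ at $(0,0)$ determines those at the other
corners, subject only to $\Theta_1\Theta_2z=\Theta_2\Theta_1z$. Therefore
\[
\chi_{\mcl D}(x)=nx_1x_2-\delta_1\delta_2\operatorname{rank}(\Theta_1\Theta_2-\Theta_2\Theta_1).
\]
\end{example}

\subsection{A PIE with One Additional Component}

We can now prove our first main result, which assumes nothing about the boundary operator.

\begin{thm}\label{thm:PIE}
For every PDE~\eqref{eq:PDE}, there exist $\mcl T\in\PI^{n\times(n+1)}$,
$\mcl C\in\PI^{1\times(n+1)}$ and a PI-differential operator $\mcl R$ for which
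$\mcl A:=\mathscr H\mcl T$ is PI and the following hold.
\begin{enumerate}
\item $\mcl T$ is an isomorphism from $\ker\mcl C$ onto $\mcl D$, with inverse $\mcl R$.
\item The maps $v=\mcl Ru$ and $u=\mcl Tv$ are inverse bijections between the solutions
of~\eqref{eq:PDE} and those of the PIE
\begin{equation}\label{eq:PIE}
\partial_t\begin{bmatrix}\mcl T\\0\end{bmatrix}v(t)
=\begin{bmatrix}\mcl A\\\mcl C\end{bmatrix}v(t),\qquad v(t)\in L_2^{n+1}.
\end{equation}
\item If the conditions are decoupled, then $\mcl TL_2^{n+1}=\mcl D$. The last row
of~\eqref{eq:PIE} may then be dropped: $u$ solves~\eqref{eq:PDE} if and only if
$u=\mcl Tv$ for some solution of $\partial_t\mcl Tv=\mcl Av$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mcl D_0:=\mcl D$ if the conditions are decoupled, and $\mcl D_0:=S^\delta$
otherwise. Prop.~\ref{prop:decomp} gives $\mcl L:X\to\mcl D_0$ with inverse $\Lambda$,
where $X$ has rank $n$. By Lem.~\ref{lem:model}, there is a PI unitary
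$(\mcl U_1,\mcl U_2):L_2^{n+1}\to X\oplus X''$, where $X''$ has rank one. Set
$\mcl T:=\mcl L\mcl U_1$ and $\mcl R:=\mcl U_1^*\Lambda$. Then $\mcl T$ has range
$\mcl D_0$, and maps $\ker\mcl U_2$ isomorphically onto $\mcl D_0$ with inverse $\mcl R$.
By Lem.~\ref{lem:diff}, $\mathscr H\mcl T$ and $\mathscr B\mcl T$ are PI.

It remains to express $\mcl U_2v=0$ and $\mathscr B\mcl Tv=0$ as one scalar equation.
Each row of $\mathscr B$ takes values in some $E^0_{[N]\setminus\{i\}}$. So
$\mathscr B\mcl T$ maps into a model space $X_b$ of rank zero. By Lem.~\ref{lem:model},
$X''\oplus X_b$ is PI-unitarily equivalent to a space $X((r,\dots,r),c)$ of rank one, and
for large $r$ we have $c_J\le(2r)^{N-|J|}$ for all $J$. Now apply Prop.~\ref{prop:decomp}
with one component, order $(r,\dots,r)$ and no boundary conditions. In that case
$d_J=(2r)^{N-|J|}$, so we obtain an injective PI map $\iota:X''\oplus X_b\to L_2$. Set
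$\mcl Cv:=\iota(\mcl U_2v,\mathscr B\mcl Tv)$. Then $v\in\ker\mcl C$ if and only if
$\mcl U_2v=0$ and $\mcl Tv\in\mcl D$, which proves the first statement.

The other two statements follow, since $\mcl Av=\mathscr H\mcl Tv$ and $\mcl R$,
$\mcl T$ are bounded between $S^\delta$ and $L_2^{n+1}$.
\end{proof}

The third statement is false for general boundary conditions, however many components
are used.

\begin{example}\label{ex:coupled}
Let $N=2$, $n=1$, $\delta=(1,1)$, and impose $(\partial_2u-u)|_{s_1=0}=0$. If $\mcl D$
were the range of a PI operator, then by Lem.~\ref{lem:diff} polynomials would be dense
in $\mcl D$. But every polynomial in $\mcl D$ vanishes on $s_1=0$, while
$e^{s_2}\in\mcl D$ does not.
\end{example}

\section{Existence of a PI Bijection onto the PDE Domain}\label{sec:bijection}

Having shown that $n+1$ components always suffice, we now ask when $n$ components and no
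constraint suffice, as in~\cite{JP}. The answer follows from the fact that PI bijections
preserve the characteristic polynomial.

\subsection{The Characteristic Polynomial is an Invariant}

\begin{lem}\label{lem:index}
Every Fredholm operator $\mcl F\in\PI^{m\times m}$ has index zero.
\end{lem}
\begin{proof}
Let $\mathfrak A$ be the $C^*$-algebra generated by $\PI^{m\times m}$. The $\sigma_j$
extend to $\mathfrak A$ by continuity, and~\eqref{eq:symbol} remains valid. In particular,
they annihilate compact operators. The map $\prod_j(\mathrm{id}-\sigma_j)$ retains only
terms that integrate in every variable, so its values are compact.

If $\mcl Z\in\mathfrak A$ is Fredholm, then $\mcl Z^*\mcl Z$ and $\mcl Z\mcl Z^*$ are
coercive up to compact operators. By~\eqref{eq:symbol}, $\sigma_j(\mcl Z)$ is then
invertible, and its inverse lies in $\mathfrak A$. We may therefore define
\[
\mcl F_0:=\mcl F,\qquad\mcl F_j:=\mcl F_{j-1}\,\sigma_j(\mcl F_{j-1})^{-1},
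\]
and all these operators have the same index. Since the $\sigma_j$ are commuting and
idempotent, induction gives $\sigma_i(\mcl F_j)=I$ for $i\le j$. Thus
$\mcl F_N-I=\prod_j(\mathrm{id}-\sigma_j)(\mcl F_N-I)$ is compact, and the index is zero.
\end{proof}

\begin{prop}\label{prop:invariant}
If there is a bijective PI map between two model spaces, then their characteristic
polynomials are equal.
\end{prop}
\begin{proof}
By Lem.~\ref{lem:model}, we may assume the spaces are $X(\rho,c)$ and $X(\rho,c')$. Let
$\mcl P,\mcl P'$ be the orthogonal projections onto them. The bijection is a PI operator
$\mcl F$ satisfying, for some $\epsilon>0$,
\begin{equation}\label{eq:bij}
\mcl F=\mcl P'\mcl F\mcl P,\qquad\mcl F^*\mcl F\succeq\epsilon\mcl P,\qquad
\mcl F\mcl F^*\succeq\epsilon\mcl P'.
\end{equation}
Suppose $c\ne c'$, and let $K$ be a maximal set with $c_K\ne c_K'$. Let $\tau$ apply
$\sigma_j$ and then set $s_j=0$, for each $j\in K$. This is a contractive
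$*$-homomorphism into the PI operators in the remaining variables, so it
preserves~\eqref{eq:bij}. It sends the projection onto $E_J^\rho$ to the projection onto
$E^\rho_{J\setminus K}$ if $J\supseteq K$, and to zero otherwise. Hence $\tau(\mcl F)$ is
a bijection
\[
X_0\oplus\R^{c_K}\to X_0\oplus\R^{c_K'},\qquad
X_0:=\bigoplus_{J\supsetneq K}(E^\rho_{J\setminus K})^{c_J}.
\]
If $X_0=\{0\}$, this is impossible. Otherwise, compress $\tau(\mcl F)$ to $X_0$ and extend
it by the identity on $X_0^\perp$. The result is a square Fredholm PI operator of index
$c_K'-c_K\ne0$, contradicting Lem.~\ref{lem:index}.
\end{proof}

\subsection{A Necessary and Sufficient Condition}

Combining Props.~\ref{prop:decomp} and~\ref{prop:invariant} gives our second main result.
It also covers states with components on faces, edges and corners, as in the operator
algebra of~\cite{JP2D}.

\begin{thm}\label{thm:bijection}
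Let the boundary conditions be decoupled. There is a PI bijection from
$\bigoplus_JL_2([0,1]^J)^{m_J}$ onto $\mcl D$ if and only if
$\chi_{\mcl D}(x)=\sum_Jm_J\prod_{j\in J}x_j$.

In particular, there is a PI bijection $\mcl T:L_2^m\to\mcl D$ if and only if $m=n$ and
$\chi_{\mcl D}=nx_1\cdots x_N$, that is,
\begin{equation}\label{eq:test}
d_J=n\prod_{i\notin J}\rho_i\qquad\text{for all }J\subseteq[N].
\end{equation}
In this case, $\mcl T$ can be chosen with a PI-differential inverse, and $u=\mcl Tv$ is a
bijection between the solutions of $\partial_t\mcl Tv=\mathscr H\mcl Tv$ in $L_2^n$ and
those of~\eqref{eq:PDE}.
\end{thm}
\begin{proof}
The stated space is the model space $X(0,(m_J))$. If the polynomials agree, compose
$\mcl L$ with the unitary from Lem.~\ref{lem:model}. Conversely, if $\mcl T$ is a PI
bijection onto $\mcl D$, then by Lem.~\ref{lem:diff}, $\Lambda\mcl T$ is a PI bijection
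onto $X(\rho,d)$, and Prop.~\ref{prop:invariant} applies. Expanding $nx_1\cdots x_N$ in
the variables $x_j-\rho_j$ gives~\eqref{eq:test}. Solutions correspond as in
Thm.~\ref{thm:PIE}.
\end{proof}

The following corollary evaluates this test. Its first two parts require no admissibility.
Its last part shows that consistency is necessary not only for inverting $D^\delta$, but
for any PI bijection.

\begin{cor}\label{cor:cases}
Let the boundary conditions be decoupled.
\begin{enumerate}
\item If $N=1$, then~\eqref{eq:test} holds if and only if there are exactly $n\delta$
independent conditions.
\item If each condition involves only one component of $u$, and each component has
$\delta_i$ independent conditions in direction $i$, then~\eqref{eq:test} holds.
\item If the conditions are admissible, then~\eqref{eq:test} holds if and only if they are
consistent. If they are inconsistent, no space $\bigoplus_JL_2([0,1]^J)^{m_J}$ admits a PI
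bijection onto $\mcl D$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\mathscr B_i\mcl G_i=0$, independent conditions in direction $i$ remain independent
on polynomials of degree less than $\rho_i+\delta_i$. For $N=1$ and $b$ independent
conditions, we get $d_\emptyset=n(\rho+\delta)-b$, which proves the first statement. In the
second case, each component contributes to $U_J$ a tensor product of spaces of dimensions
$\rho_i$, $i\notin J$.

For the third statement, $\rho=\delta$. The space $L_2^n$ is the orthogonal sum of the
spaces $P_J\otimes E_J^\delta$, where $P_J$ consists of the $\R^n$-valued polynomials in the
$s_i$, $i\notin J$, of degrees less than $\delta_i$. On the $J$th summand in
Prop.~\ref{prop:decomp}, $D^\delta$ acts as a linear map $U_J\to P_J$, tensored with the
identity on $E_J^\delta$. As $D^\delta$ is injective, $d_J\le\dim P_J=n\prod_{i\notin J}\delta_i$.
Equality holds for all $J$ if and only if $D^\delta$ is surjective, that is, if and only if
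the conditions are consistent. If $J$ is maximal among the sets with strict inequality, then
$J\ne[N]$ and the coefficient of $\prod_{j\in J}x_j$ in $\chi_{\mcl D}$ is
$d_J-\dim P_J<0$.
\end{proof}

For instance, the domain in Example~\ref{ex:twist} admits a PI bijection with $L_2^n$
exactly when $\Theta_1$ and $\Theta_2$ commute, whether or not it is admissible.

\section{Lossless Stability Analysis using Semidefinite Programming}\label{sec:stability}

Having settled the question of representation, we turn to the stability test. In this section
and the appendices, the conditions are of the form~\eqref{eq:BC} with $W^i=0$. Thus $\mcl D$
contains all smooth functions supported in the interior of $\Omega$. We take
$\mcl T\in\PI^{n\times m}$ from Thm.~\ref{thm:PIE} or~\ref{thm:bijection}. Its range is
$\mcl D$, it has a PI-differential right inverse $\mcl R$, and $\mcl A=\mathscr H\mcl T$.

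\subsection{A Weighted SDP for Exponential Stability}

Let $g_0:=1$ and $g_i:=s_i(1-s_i)$, and define the convex cone
\[
\cone^m:=\Bigl\{\sum_{i=0}^N\mcl Z_i^*g_i\mcl Z_i\ \Big|\ \mcl Z_i\in\PI^{p\times m},\ p\in\N\Bigr\}.
\]
For $k\in\R$, consider the problem of finding $\mcl P\in\PI^{n\times m}$ with
\begin{equation}\label{eq:SDP}
\mcl P^*\mcl T=\mcl T^*\mcl P,\qquad\mcl P^*\mcl T-\mcl T^*\mcl T\in\cone^m,\qquad
-(\mcl P^*\mcl A+\mcl A^*\mcl P+2k\mcl P^*\mcl T)\in\cone^m.
\end{equation}
If the degrees of $\mcl P$ and the $\mcl Z_i$ are bounded by $d$, we can write
$\mcl Z_i=C_i\mcl Z$ for a fixed vector $\mcl Z$ of monomial PI operators. Then~\eqref{eq:SDP}
is an SDP in $\mcl P$ and the matrices $C_i^TC_i\succeq0$. Up to scaling of $\mcl P$, it is the
program of~\cite[Sec.~6.2]{JP} with the weights $g_i$ added, as is done in 1D in~\cite{P21}.

As in~\cite{JP}, feasibility implies decay. Let $u$ be a solution, $v=\mcl Ru$ and
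$V(t):=\ip{\mcl Pv}{\mcl Tv}$. By symmetry,
$V(t')-V(t)=\ip{\mcl P(v(t')+v(t))}{u(t')-u(t)}$, so $V'=2\ip{\mcl Pv}{\mcl Av}\le-2kV$.
Since $V\ge\norm{u}^2$, there is a constant $M$ such that
\begin{equation}\label{eq:decay}
\norm{u(t)}\le Me^{-kt}\norm{u(0)}_{S^\delta}.
\end{equation}
The rest of this section proves a converse.

\subsection{A Positivstellensatz for PI Operators}

We use the theorem of Scherer and Hol~\cite{SH}, specialized to the cube: a symmetric polynomial
matrix that is positive definite on $\Omega$ equals $\sum_{i=0}^Ng_iS_i^TS_i$ for some polynomial
matrices $S_i$. The following theorem extends this to PI operators.

\begin{thm}\label{thm:psatz}
If $\mcl F=\mcl F^*\in\PI^{m\times m}$ and $\mcl F\succeq\epsilon I$ for some $\epsilon>0$, then
$\mcl F\in\cone^m$.
\end{thm}
\begin{proof}
Write $\cone:=\cone^m$, and note that $\mcl Y^*\cone\mcl Y\subseteq\cone$ for all
$\mcl Y\in\PI^{m\times m}$.

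\emph{Step 1: the cone is Archimedean.} Call $\mcl Z$ \emph{bounded} if
$cI-\mcl Z^*\mcl Z\in\cone$ for some $c\ge0$. Sums of bounded elements are bounded by the
parallelogram identity. So are products, since
\[
cc'I-\mcl Z^*\mcl Y^*\mcl Y\mcl Z=\mcl Z^*(cI-\mcl Y^*\mcl Y)\mcl Z+c(c'I-\mcl Z^*\mcl Z).
\]
Constant matrices and orthogonal PI projections are bounded. So is $s_i$, as
$1-s_i^2=(1-s_i)^2+2g_i$. Integration by parts gives
\[
4I=\bigl(2I+(s_i-1)\mcl V_i\bigr)^*\bigl(2I+(s_i-1)\mcl V_i\bigr)+\mcl V_i^*(1+s_i^2+2g_i)\mcl V_i,
\]
so $\mcl V_i$ and $\mcl V_i^*=\mcl E_{i,1}-\mcl V_i$ are bounded. Hence every PI operator is
bounded. For self-adjoint $\mcl Z$, the identity
$(c+1)I\pm2\mcl Z=(\mcl Z\pm I)^2+(cI-\mcl Z^2)$ now shows that $I$ is an algebraic interior point
of $\cone$ in the space of self-adjoint PI operators.

\emph{Step 2: separation.} Suppose $\mcl F\notin\cone$. By the Hahn--Banach theorem, there is a
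linear functional $\varphi$ with $\varphi\ge0$ on $\cone$, $\varphi(I)=1$ and $\varphi(\mcl F)\le0$.
Extend it by zero on skew-adjoint operators. The GNS construction for the form
$\varphi(\mcl Y^*\mcl Z)$ gives a unital $*$-representation $\pi$ of $\PI^{m\times m}$ on a real
Hilbert space, by operators that are bounded by Step~1. It is positive on $\cone$, and
$\ip{\pi(\mcl F)\xi}{\xi}\le0$ for some unit vector $\xi$. We will show that
\begin{equation}\label{eq:contract}
\norm{\pi(\mcl Z)}\le\norm{\mcl Z}\qquad\text{for all }\mcl Z\in\PI^{m\times m}.
\end{equation}
Applied to $\norm{\mcl F}I-\mcl F$, this gives $\pi(\mcl F)\succeq\epsilon I$, a contradiction.

\emph{Step 3: proof of~\eqref{eq:contract}.} As $r\to\infty$, the projections $\pi(\mcl E_{i,r})$
increase strongly to a projection $p_i$. For every $\mcl Z$ and $r$, there is $r'$ with
$\mcl Z\mcl E_{i,r}=\mcl E_{i,r'}\mcl Z\mcl E_{i,r}$. So the range of $p_i$ is invariant, and hence
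reducing, for $\pi$. The $p_i$ commute. By passing to their joint eigenspaces, we may assume that
$p_i=0$ for $i$ in some set $K$, and $p_i=I$ for $i\notin K$.

Let $i\in K$, and set $T:=\pi(\mcl V_i)$ and $S:=\pi(s_i)$. Then $T+T^*=\pi(\mcl E_{i,1})=0$, so $T$
is normal. From $s_i\mcl V_i-\mcl V_is_i=\mcl V_i^2$, we get $ST^l-T^lS=lT^{l+1}$ for all $l$. Hence
$l\norm{T}^{l+1}\le2\norm{S}\norm{T}^l$ for all $l$, and $T=0$. It follows that
$\pi(\mcl Z)=\pi(\sigma(\mcl Z))$, where $\sigma:=\prod_{i\in K}\sigma_i$.

Let $\mcl E:=\prod_{i\notin K}\mcl E_{i,r}$ and $\mcl Y:=\mcl E\sigma(\mcl Z)\mcl E$. Then
$\norm{\mcl Y}\le\norm{\mcl Z}$, and $\pi(\mcl Y)\to\pi(\mcl Z)$ strongly as $r\to\infty$. Let
$\mcl U$ be the PI operator that returns the Legendre coefficients of degrees less than $r$ in the
variables $s_i$, $i\notin K$. Then $\mcl E=\mcl U^*\mcl U$ and $\mcl Y=\mcl U^*Y\mcl U$, where $Y$ is
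a polynomial matrix in the $s_i$, $i\in K$, with $\max_\Omega\norm{Y(s)}=\norm{\mcl Y}$. For
$c>\norm{\mcl Z}$, the theorem of Scherer and Hol gives
\[
c^2\mcl E-\mcl Y^*\mcl Y=\mcl U^*(c^2I-Y^TY)\mcl U\in\cone.
\]
Thus $\norm{\pi(\mcl Y)}\le c$. Letting $r\to\infty$ and $c\to\norm{\mcl Z}$
proves~\eqref{eq:contract}.
\end{proof}

\subsection{Sum-of-Squares Certificates for Integral Inequalities}

Thm.~\ref{thm:psatz} does not apply directly to~\eqref{eq:SDP}, whose operators are typically
compact. We therefore apply it to the vector of low-order derivatives of $u$.

For $\mu\in\N_0^n$ with all $\mu_a\le\min_i\delta_i$, let
$\nabla_\mu u:=(D^\alpha u_a)_{a\in[n],\,|\alpha|\le\mu_a}$ and $\norm{u}_\mu:=\norm{\nabla_\mu u}$.
An entry of $\nabla_\mu u$ is \emph{principal} if $|\alpha|=\mu_a$. Let $\mcl D_\mu$ be the completion
of $\mcl D$ in this norm. An \emph{essential} condition is a linear combination of the rows of one
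$\mathscr B_i$ that involves only values $\partial_i^\ell u_a$ with $\ell<\mu_a$.

\begin{defn}
We call $\mu$ \emph{regular} if $\mcl D_\mu$ contains every $u$ with $\norm{u}_\mu<\infty$ that
satisfies the essential conditions. A \emph{G\aa rding form} of order $\mu$ is a quadratic form
$q(u)=\ip{\nabla_\mu u}{(G+\mcl K)\nabla_\mu u}$ on $\mcl D$. Here $G$ is a symmetric polynomial matrix
whose block of principal entries is positive definite on $\Omega$, and $\mcl K$ is a self-adjoint
integral operator with polynomial kernel.
\end{defn}

Regularity is automatic if all $\mu_a\le1$, or if each boundary condition involves only one component
of $u$ (Lem.~\ref{lem:regular} in Appx.~\ref{appx:density}).

\begin{prop}\label{prop:garding}
Let $\mu$ be regular, and let $q$ be a G\aa rding form of order $\mu$ with
$q(u)\ge\eta\norm{u}_\mu^2$ on $\mcl D$, for some $\eta>0$. Then $q(\mcl Tv)=\ip{v}{\mcl Fv}$ for some
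$\mcl F\in\cone^m$.
\end{prop}
\begin{proof}
Let $Y:=\nabla_\mu\mcl D_\mu$, a closed subspace of some $L_2^p$. We will add to $G+\mcl K$ two PI
operators that vanish on $Y$, so that the sum is coercive on $L_2^p$. Write $y_{\rm low}$ for the
non-principal entries of $y\in L_2^p$.

\emph{Step 1: polynomials are dense in $Y^\perp$.} Let $y$ be orthogonal to all polynomials in
$Y^\perp$. For each non-principal entry $y_{a,\alpha}$ and each polynomial $\phi$, this gives
\[
\ip{y_{a,\alpha+\mathrm e_i}}{g_i\phi}+\ip{y_{a,\alpha}}{\partial_i(g_i\phi)}=0,
\]
where $\mathrm e_i$ is the $i$th unit vector. Any test function is a $C^1$ limit of functions
$g_i\phi$, so $y=\nabla_\mu u$ for some $u$. Next, $w|_{s_i=0}=\int_0^1(w-(1-s_i)\partial_iw)\,ds_i$, and
similarly at $s_i=1$. So an essential condition, integrated against a polynomial on the face, is the
pairing of $\nabla_\mu u$ with a polynomial in $Y^\perp$. Hence $u$ satisfies the essential conditions,
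and $y\in Y$ by regularity.

\emph{Step 2: coercivity up to a compact operator.} By a Schur complement, there are $c,\eta'>0$ with
$\ip{y}{Gy}+\frac c2\norm{y_{\rm low}}^2\ge2\eta'\norm y^2$. Let $\mcl E_r:=\prod_i\mcl E_{i,r}$, for
$r\ge1$. For $w\in H^1(\Omega)$,
\[
(I-\mcl E_r)w=\sum_{i=1}^N\mcl E_{1,r}\cdots\mcl E_{i-1,r}(I-\mcl E_{i,r})\mcl V_i\,\partial_iw.
\]
The univariate Volterra operator is compact, so $\norm{(I-\mcl E_{i,r})\mcl V_i}\to0$. Thus there are PI
operators $\mcl Z_r$ with $\norm{\mcl Z_r}\to0$ such that $\mcl Ny:=(I-\mcl E_r)y_{\rm low}-\mcl Z_ry$
vanishes on $Y$. Fix $r$ with $c\norm{\mcl Z_r}^2\le\eta'$. Since
\[
\norm{\mcl Ny}^2\ge\tfrac12\norm{y_{\rm low}}^2-\tfrac12\norm{\mcl E_ry_{\rm low}}^2-\norm{\mcl Z_ry}^2,
\]
the operator $\mcl F_1:=G+\mcl K+c\mcl N^*\mcl N$ satisfies $\mcl F_1+\mcl K'\succeq\eta'I$ for some
self-adjoint $\mcl K'$ of finite rank. Also, $\ip y{\mcl F_1y}\ge\eta\norm y^2$ on $Y$.

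\emph{Step 3: coercivity.} Let $\mcl S_l$ be the orthogonal projection onto the polynomials of degree at
most $l$ in $Y^\perp$, which is PI. We claim that $\mcl F_2:=\mcl F_1+l\mcl S_l$ is coercive for some $l$.
If not, there are unit vectors $y_l$ with $\ip{y_l}{(\mcl F_1+l\mcl S_l)y_l}<1/l$. Along a subsequence,
$y_l$ converges weakly to some $y$. As $\mcl S_ly_l\to0$, Step~1 gives $y\in Y$. By Step~2, the form of
$\mcl F_1$ is weakly lower semicontinuous. So $\ip y{\mcl F_1y}\le0$, and $y=0$. But then
$\mcl K'y_l\to0$, and $\liminf\ip{y_l}{\mcl F_1y_l}\ge\eta'$, a contradiction.

By Thm.~\ref{thm:psatz}, $\mcl F_2\in\cone^p$. Since $\nabla_\mu\mcl T$ is PI with range in $Y$, we may take
$\mcl F:=(\nabla_\mu\mcl T)^*\mcl F_2(\nabla_\mu\mcl T)$.
\end{proof}

\subsection{Feasibility of the SDP}

We can now state the converse. Its first two hypotheses concern only the structure of the PDE and its
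highest-order terms. The third expresses decay at rate $k$, through the adjoint equation.

\begin{thm}\label{thm:converse}
Let $k\in\R$, and let $\mu,\nu$ be order vectors as above, with $\mu$ regular. Suppose the following.
\begin{enumerate}
\item[(H1)] For some polynomial matrix $H$,
$\ip{\mathscr Hu}{\psi}=h(u,\psi):=\ip{H\nabla_\mu u}{\nabla_\nu\psi}$ for all $u,\psi\in\mcl D$.
\item[(H2)] There are differential operators $\mathscr Q_0,\mathscr L$, of order at most $\delta$ and with
polynomial coefficients, such that $\ip{\mathscr Q_0u}w=\ip uw+\ip{\mathscr Lu}{\mathscr Lw}$ on $\mcl D$, and
$q_0(u):=-2\ip{\mathscr Q_0u}{(\mathscr H+k)u}$ is a G\aa rding form of order $\mu$.
\item[(H3)] For each $\phi\in\mcl D$, there is a continuous $\psi:[0,\infty)\to\mcl D_\nu$ with $\psi(0)=\phi$,
\[
\frac d{dt}\ip u{\psi(t)}=h(u,\psi(t))\quad\text{for all }u\in\mcl D,\qquad
\int_0^\infty e^{2kt}\norm{\psi(t)}_\nu^2\,dt<\infty.
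\]
\end{enumerate}
Then~\eqref{eq:SDP} is feasible, with $\mcl P=(\mathscr Q_0+\sum_lp_l\ip{p_l}{\cdot})\mcl T$ for finitely many
polynomials $p_l\in\mcl D$.
\end{thm}
\begin{proof}
By Rellich's theorem, $q_0$ is the sum of a coercive form and a compact form on $\mcl D_\mu$. The functionals
$\ip\cdot\phi$ with $\phi\in\mcl D$ separate points of $\mcl D_\mu$, so they are dense in its dual.
Approximating the compact form by one of finite rank, we find $\eta>0$ and finitely many $\phi_j\in\mcl D$ with
\begin{equation}\label{eq:ehrling}
q_0(u)+\sum_j\ip u{\phi_j}^2\ge2\eta\norm u_\mu^2,\qquad u\in\mcl D.
\end{equation}
Let $\psi_j$ be given by (H3) for $\phi_j$, and set $b(u,\psi):=h(u,\psi)+k\ip u\psi$. The function
$e^{kt}\ip u{\psi_j(t)}$ and its derivative $e^{kt}b(u,\psi_j(t))$ are square integrable, so the function tends to
zero. Hence
\[
\ip u{\phi_j}^2=-2\int_0^\infty e^{2kt}\ip u{\psi_j(t)}\,b(u,\psi_j(t))\,dt.
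\]
The integrand is a continuous, integrable function of $t$ with values in the bounded quadratic forms on
$\mcl D_\mu$. Truncate the integral and replace it by a Riemann sum, absorbing the positive weights into the
sampled values of $\psi_j$. Then approximate these values in $\mcl D_\nu$ by polynomials in $\mcl D$, which are
dense by Prop.~\ref{prop:decomp}. This yields polynomials $p_l\in\mcl D$ such that
\begin{equation}\label{eq:approx}
\Bigl|\sum_j\ip u{\phi_j}^2+2\sum_l\ip u{p_l}\,b(u,p_l)\Bigr|\le\eta\norm u_\mu^2.
\end{equation}
Let $\mathscr Q:=\mathscr Q_0+\sum_lp_l\ip{p_l}\cdot$ and $\mcl P:=\mathscr Q\mcl T$, which is PI. By (H2),
$\mcl P^*\mcl T$ is self-adjoint and $\mcl P^*\mcl T-\mcl T^*\mcl T$ is a sum of squares. By (H1),
\[
q(u):=-2\ip{\mathscr Qu}{(\mathscr H+k)u}=q_0(u)-2\sum_l\ip u{p_l}\,b(u,p_l)
\]
is a G\aa rding form of order $\mu$. By~\eqref{eq:ehrling} and~\eqref{eq:approx}, $q(u)\ge\eta\norm u_\mu^2$.
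Prop.~\ref{prop:garding} now gives the last condition in~\eqref{eq:SDP}.
\end{proof}

Call the PDE \emph{strongly parabolic} if (H1) holds with $\nu=\mu$ regular and all $\mu_a\ge1$, and
$-h(u,u)$ is a G\aa rding form of order $\mu$. The form $h$ on $\mcl D_\mu$ then generates an analytic semigroup
on $L_2^n$ with compact resolvent~\cite[Ch.~3]{Tanabe}. Its exact decay rate is
$k_*:=\inf(-\operatorname{Re}\lambda)$, taken over the eigenvalues $\lambda$ of the generator.

\begin{cor}\label{cor:parabolic}
For a strongly parabolic PDE, \eqref{eq:SDP} is feasible at finite degree for every $k<k_*$. If the PDE has a
solution for every initial state in $\mcl D$, then~\eqref{eq:SDP} is infeasible for $k>k_*$. The rates certified
at degree $d$ then converge to $k_*$ as $d\to\infty$.
\end{cor}
\begin{proof}
(H2) holds for all $k$, with $\mathscr Q_0=I$ and $\mathscr L=0$. The adjoint semigroup also has decay rate $k_*$.
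It is strongly continuous on $\mcl D_\mu$, and at time $1$ it maps $L_2^n$ boundedly into
$\mcl D_\mu$~\cite[Ch.~3]{Tanabe}. So (H3) holds for $k<k_*$.

If $k>k_*$, there is an eigenvalue $\lambda$ with $\operatorname{Re}\lambda>-k$, and a nonzero $\psi$ in the
complexification of $\mcl D_\mu$ with $h(u,\psi)=\lambda\ip u\psi$ for all $u\in\mcl D$ (extending both forms
bilinearly). Every solution then satisfies $\ip{u(t)}\psi=e^{\lambda t}\ip{u(0)}\psi$. As $\mcl D$ is dense in
$L_2^n$, some solution violates~\eqref{eq:decay}.
\end{proof}

The existence assumption can be dropped by restricting the search to $\mcl P=\mathscr Q\mcl T$ with
$\mathscr Q=I+\sum_lp_l\ip{p_l}\cdot$ and polynomials $p_l\in\mcl D$. In that case, the inequality
$h(u,\mathscr Qu)\le-k\ip u{\mathscr Qu}$ extends by density to $\mcl D_\mu$, which forces $k\le k_*$.

It is natural to ask whether the weights can be omitted, and whether a converse holds for every stable PDE. The
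following proposition, proved in Appx.~\ref{appx:limits}, answers both questions negatively.

\begin{prop}\label{prop:limits}\
\begin{enumerate}
\item Let $n=1$ and $\mathscr H=\Delta+\gamma$. If $\gamma+k>0$, then~\eqref{eq:SDP} has no solution, of any
degree, that uses only the weight $g_0$.
\item There is an exponentially stable 1D hyperbolic system with admissible boundary conditions for which no PI
operator $\mcl P$, $\epsilon>0$ and $k\ge0$ satisfy
$\mcl P^*\mcl T=\mcl T^*\mcl P\succeq\epsilon^2\mcl T^*\mcl T$ and
$\mcl P^*\mcl A+\mcl A^*\mcl P\preceq-2k\mcl P^*\mcl T$.
\end{enumerate}
\end{prop}

The first statement applies to the unweighted program as printed in~\cite[Sec.~6.2]{JP}. It makes no claim about
the software used there.

\section{Examples}\label{sec:examples}

\subsection{Reaction-Diffusion Equations}

Consider $u_t=\Delta u+\gamma u$, with Neumann or periodic conditions in each direction. Let $\mcl T_i$ be the
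integral operator in $s_i$ with kernel, respectively,
\[
\tfrac23+\max(s,\theta)-\tfrac12(s^2+\theta^2)\qquad\text{or}\qquad
\tfrac{11}{12}+\tfrac12|s-\theta|-\tfrac12(s-\theta)^2.
\]
Direct differentiation shows that $\mcl T_i$ inverts $\partial_i^2+\mcl E_{i,1}$ on the univariate domain. So
$\mcl T:=\prod_i\mcl T_i$ is a bijection from $L_2$ onto $\mcl D$, as predicted by Cor.~\ref{cor:cases}, and the
PDE is equivalent to the unconstrained PIE
\[
\partial_t\mcl Tv=\sum_i(I-\mcl E_{i,1})\prod_{j\ne i}\mcl T_j\,v+\gamma\mcl Tv.
\]

More generally, let $\mathscr Hu=\sum_i[\partial_i(A_i\partial_iu)+A_i'\partial_iu]+A_0u$, with polynomial
matrix coefficients and $A_i+A_i^T\succ0$ on $\Omega$ for $i\in[N]$. On each face, impose $u=0$ or
$\partial_iu=\Theta u$, with a constant matrix $\Theta$ that may depend on the face. After integration by parts,
each boundary term is the volume integral of $\partial_i(\psi^TMu)$ for a polynomial matrix $M$, and so has a
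non-principal factor. Hence the PDE is strongly parabolic with $\mu=(1,\dots,1)$. Cor.~\ref{cor:parabolic}
applies even if the conditions are inadmissible or inconsistent.

\subsection{Wave Equation}

Consider $w_{tt}=\Delta w-2\kappa w_t-\kappa^2w$, with the Dirichlet and Neumann conditions
of~\cite[Sec.~7.2]{JP}, and state $u=(w,w_t)$. Let $z:=u_2+\kappa u_1$ and
$\mathscr Qu:=(-\Delta u_1+u_1+\kappa z,\ z)$. Integration by parts gives
\begin{align*}
\ip{\mathscr Qu}u&=\norm{\nabla u_1}^2+\norm{u_1}^2+\norm z^2,\\
-\ip{\mathscr Qu}{(\mathscr H+k)u}&=(\kappa-k)(\norm{\nabla u_1}^2+\norm z^2)-\ip{u_1}{u_2+ku_1}.
\end{align*}
For $k<\kappa$, (H1) and (H2) thus hold with $\mu=(1,0)$, $\nu=(0,1)$ and $\mathscr Q_0$ a large multiple of
$\mathscr Q$. The adjoint solutions are $\psi=(w_t+2\kappa w,\ w)$, where $w$ is a finite-energy solution. Since
$e^{\kappa t}w$ solves the undamped wave equation, (H3) holds. Hence~\eqref{eq:SDP} is feasible for every
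$k<\kappa$. Separated solutions show that it is infeasible for $k>\kappa$.

\subsection{Kirchhoff Plate Equation}

Consider the clamped plate $w_{tt}=-\Delta^2w+\alpha_0\Delta w_t$, with $\alpha_0>0$ and state $u=(w,w_t)$. Given
$k$, choose $\beta>k$, and let $z:=u_2+\beta u_1$ and $\mathscr Qu:=(\Delta^2u_1+u_1+\beta z,\ z)$. Then
$\ip{\mathscr Qu}u=\norm{\Delta u_1}^2+\norm{u_1}^2+\norm z^2$. Up to terms with a factor that is non-principal
for $\mu=(2,1)$,
\[
-\ip{\mathscr Qu}{(\mathscr H+k)u}=(\beta-k)\sum_{i,j}\norm{\partial_i\partial_ju_1}^2+\alpha_0\norm{\nabla u_2}^2.
\]
So (H1) and (H2) hold with $\nu=(0,2)$ and $\mathscr Q_0$ a large multiple of $\mathscr Q$. The adjoint solutions
are $\psi=(w_t-\alpha_0\Delta w,\ w)$. Hence~\eqref{eq:SDP} is feasible for every $k$ below the exponential decay
rate of finite-energy solutions in $H_0^2\times L_2$.

\section{Conclusion}

Admissibility, consistency and decoupling are not needed for a PIE representation, provided that one component
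and one constraint are added. For decoupled conditions, the characteristic polynomial decides whether this
addition can be avoided. The weighted SDP test attains the true decay rate of strongly parabolic systems, whereas
some stable hyperbolic systems have no PI Lyapunov certificate of the form considered here. Two questions remain.
For coupled conditions, Example~\ref{ex:coupled} shows that the constraint may be unavoidable, but we have not
characterized when this happens. In addition, our proofs give no bound on the degree at which the SDP becomes
feasible.

\appendix

\section{Density of the PDE Domain in the Form Domain}\label{appx:density}

In this appendix, we verify the regularity hypothesis of Section~\ref{sec:stability} in two general cases.

\begin{lem}\label{lem:regular}
The order $\mu$ is regular if each boundary condition involves only one component of $u$, or if all $\mu_a\le1$.
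\end{lem}
\begin{proof}
Let $Y_i$ be the space of univariate functions with finite $\mu$-norm that satisfy the essential conditions in
direction $i$. The univariate domain defined by $\mathscr B_i$ is dense in $Y_i$, since it contains $C_c^\infty(0,1)^n$
and attains the same boundary values of orders less than $\mu_a$. This settles $N=1$. Now let $u$ have finite
$\mu$-norm and satisfy the essential conditions.

In the first case, we may assume $n=1$, and the case $\mu=0$ is clear. For $\mu\ge1$, the embedding
$Y_i\subset L_2[0,1]$ is compact, so $L_2[0,1]$ has an orthonormal basis that is also an orthogonal basis of $Y_i$.
Expand $u$ in the product basis. The rectangular partial sums converge in $L_2$, together with each pure derivative
$\partial_i^\mu$. On a cube, $\norm w+\sum_i\norm{\partial_i^\mu w}$ is equivalent to the $H^\mu$ norm~\cite{Smith},
so they converge in $H^\mu$. Each product of basis functions is a limit of products of elements of the univariate
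domains, and these products lie in $\mcl D$.

In the second case, let $r(s)$ be the distance to the union of the faces of codimension two, and set
\[
\zeta_\epsilon:=\min\bigl\{1,\max\{0,\log(r/\epsilon^2)/|\log\epsilon|\}\bigr\}.
\]
Then $|\nabla\zeta_\epsilon|\le2/(r|\log r|)$, and $\nabla\zeta_\epsilon$ is supported in $\{r\le\epsilon\}$. The
planar Hardy inequality $\int_{r<1/2}w^2/(r\log r)^2\le C\norm w_{H^1}^2$ and dominated convergence give
$\norm{\zeta_\epsilon u-u}_\mu\to0$. As $\zeta_\epsilon$ is invariant under each reflection $s_i\mapsto1-s_i$, it
preserves the essential conditions. Using a partition of unity with the same invariance, we may therefore assume that
$u$ vanishes near all faces except $s_i=0$ and $s_i=1$, for one $i$. Expanding in a sine series in the other
variables, we approximate $u$ by sums of products $\phi\,w(s_i)$, where $w\in Y_i$ and $\phi\in H_0^1((0,1)^{N-1})$ is
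scalar. Finally, approximate $\phi$ by test functions and $w$ by elements of the univariate domain. The resulting
products lie in $\mcl D$.
\end{proof}

\section{Two Obstructions to Feasibility}\label{appx:limits}

Here we prove the two parts of Prop.~\ref{prop:limits}.

\subsection{The Weights are Necessary}

Suppose the two operators required to lie in $\cone^m$ in~\eqref{eq:SDP} equal $\mcl Z_1^*\mcl Z_1$ and
$\mcl Z_2^*\mcl Z_2$. Let $\mathscr D:=D^{(L,\dots,L)}$, and take $\phi\in C_c^\infty((0,1)^N)$, so that
$\mathscr D\phi\in\mcl D$. If $L$ exceeds the degrees of all kernels, integration by parts removes every integral from
$\mcl P\mcl R\mathscr D\phi$ and $\mcl Z_j\mcl R\mathscr D\phi$. These therefore equal $\mathscr P\phi$ and
$\mathscr Z_j\phi$, for differential operators with polynomial coefficients. The form
$q(\phi,\psi):=\ip{\mathscr P\phi}{\mathscr D\psi}$ is symmetric, and since $\mathscr H$ commutes with $\mathscr D$,
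\[
q(\phi,\phi)=\norm{\mathscr D\phi}^2+\norm{\mathscr Z_1\phi}^2,\qquad
-2q(\phi,(\mathscr H+k)\phi)=\norm{\mathscr Z_2\phi}^2.
\]
By polarization, these are identities between differential operators with polynomial coefficients on an open set. They
therefore hold on $\R^N$, for all Schwartz functions.

Choose a real $\phi_0\ne0$ whose Fourier transform is smooth, with compact support in $\{|\xi|^2<\gamma+k\}$. Let
$\phi(t):=e^{t\mathscr H}\phi_0$ on $\R^N$. The identities give $e^{2kt}\norm{\mathscr D\phi(t)}^2\le q(\phi_0,\phi_0)$.
By Plancherel's theorem, however, the left side tends to infinity. \qed

\subsection{A Stable System with No PI Lyapunov Functional}

The following example exploits the known gap between stability of a hyperbolic system and dissipativity of its boundary
conditions under diagonal scaling~\cite{CBA}. Consider
\[
u_t=-\begin{bmatrix}1&0\\0&2\end{bmatrix}u_s,\qquad u(t,0)=Ku(t,1),\qquad
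K:=\begin{bmatrix}-3/4&1\\-1&3/2\end{bmatrix}.
\]
The conditions are admissible, as $\det(I-K)=1/8$. Integration along characteristics gives a unique solution for each
initial state in $\mcl D$. The boundary value $b(t):=u(t,0)$ satisfies $b(t)=K(b_1(t-1),b_2(t-\frac12))^T$, and
\[
\det\bigl(I-K\operatorname{diag}(z^2,z)\bigr)=(1-z/2)^3.
\]
So $(b_1(t),b_1(t-\frac12),b_2(t))$ evolves in time steps of $\frac12$ by a matrix with spectral radius $\frac12$, and
the system is exponentially stable in $L_2^2$.

Suppose that $\mcl P$ satisfies the inequalities in Prop.~\ref{prop:limits}. Then $V(u):=\ip{\mcl P\mcl Ru}u$, extended
as a Hermitian form to complex $u$, is nonincreasing along solutions and satisfies $V(u)\ge\epsilon^2\norm u^2$. For
$u\in C_c^\infty(0,1)$, integration by parts gives $\mcl P\mcl Ru=M_1u_s+M_0u+\mcl Ku$, with polynomial matrices
$M_0,M_1$ and compact $\mcl K$. Thus $V(e^{\im\omega s}\phi)=\im\omega\ip{M_1\phi}\phi+O(1)$. This is nonnegative for
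both signs of $\omega$ and every complex $\phi$, so $M_1=0$. Letting $\omega\to\infty$ then gives
$M_0\succeq\epsilon^2I$.

Now take a real $\phi\in C_c^\infty(0,1)$, $\phi\ne0$, extended by zero, and let $u(0)=(0,e^{\im\omega s}\phi(s))$. Then
\[
u(\tfrac12,s)=\bigl(e^{2\im\omega s}\phi(2s),\ \tfrac32e^{\im\omega s}\phi(s)\bigr).
\]
As $\omega\to\infty$, the compact terms and the cross terms vanish. Hence
$V(u(0))\to c:=\int_0^1[M_0]_{2,2}\,\phi^2\,ds>0$, while $\lim V(u(\frac12))\ge\frac94c$. This contradicts the
monotonicity of $V$. \qed

\end{document}
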